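\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{geometry}
\title{Near Universality for Vertex Minimal Paper Tori, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}

\begin{document}

\maketitle

\begin{abstract}
Doyle and Schwartz proved, using computer algebra, that one connected
family of symmetric $8$-vertex paper tori realizes every flat torus
outside two rays in moduli space. We give a short proof of their
theorem which needs no computer. We fold a flat torus into the shape
of a triangular prism, twist one edge of the prism, and bend the two
edges parallel to it. The triangle inequality on the sphere shows that
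the bend which restores flatness also pulls the layers of paper apart.
Their collapsibility theorem follows as well.
\end{abstract}

\begin{center}
\small
\emph{When true simplicity is gained,\\
to bow and to bend we shan't be ashamed...}\\[4pt]
-- Joseph Brackett
\end{center}

\section{Introduction}

\subsection{History and Context}

Suppose that finitely many triangles in $\R^3$ form an embedded torus.
If the angles at every vertex add up to $2\pi$, the surface is called
a {\it paper torus\/}. Intrinsically it is then a {\it flat torus\/}
$\C/\Lambda$, for some lattice $\Lambda$.

Y. Burago and V. Zalgaller found the first paper tori [{\bf BZ1\/}],
and later showed that every lattice occurs [{\bf BZ2\/}]. Explicit
realizations, built on examples of U. Brehm [{\bf Br\/}], are due to
T. Tsuboi [{\bf T\/}] and to P. Arnoux, S. Leli\`evre, and A. M\'alaga
[{\bf ALM\/}]. F. Lazarus and F. Tallerie [{\bf LT\/}] realized all
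lattices with a single triangulation having $1217$ vertices.

In 2025, R. Schwartz [{\bf S\/}] showed that the least possible number
of vertices is $8$. His examples are known as {\it pup tents\/}. These
are the paper tori with vertices $P_0,\dots,P_7$ which satisfy three
conditions.
\begin{itemize}
\item The $16$ triangles carry the labels $(j,j+1,j+3)$ and
  $(j,j+2,j+3)$ mod $8$.
\item The half-turn $\rho(u,v,w)=(-u,-v,w)$ interchanges $P_j$ and
  $P_{7-j}$.
\item The triangles in the boundary of the convex hull are precisely
  \begin{equation}
    \label{hull}
    124, \quad 245, \quad 235, \quad 356, \quad 127, \quad 056.
  \end{equation}
\end{itemize}
(In [{\bf S\/}] and [{\bf DS\/}] the last pattern is specified by a
picture.)

P. Doyle and Schwartz [{\bf DS\/}] then proved that one connected
family of pup tents realizes almost every flat torus. They start from
certain degenerate examples, the {\it golden pup tents\/}, and write
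down a deformation which stays flat to second order. Its coefficients
are long algebraic expressions. Mathematica checks the flatness,
computes a Jacobian, expands $70$ determinants, and runs $288$ sign
tests for embeddedness.

Two later papers reach the missing flat tori by giving up the
symmetry. F. Lander [{\bf L\/}] realized the square and hexagonal tori
with $8$ vertices. Doyle, Lander, Schwartz, and S. Trettel
[{\bf DLST\/}] realized all flat tori, using two families based on a
different $8$-vertex triangulation. Their tori are not pup tents, so
their theorem does not contain the one in [{\bf DS\/}]. Their method
avoids the second order deformation, but each family still calls for a
Jacobian, $70$ determinants, and $138$ intersection tests, which are
done in Mathematica.

In this paper we prove the theorem of [{\bf DS\/}] without any such
calculations.

\subsection{Main Results}

Let $\cal M$ be the modular surface, the quotient of the upper half
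plane by $SL_2(\Z)$. Define
\begin{equation}
  {\cal I}=\{z=x+iy:\ y>0,\ \ 0<x<1/2,\ \ |z|^2>2x\}.
\end{equation}
The closure $\cal F$ of $\cal I$ in the upper half plane is a
fundamental domain for $SL_2(\Z)$, so we may view $\cal I$ as an open
dense subset of $\cal M$. Let $\cal X$ be the space of pup tents up to
similarity, and let $\Phi:{\cal X}\to{\cal M}$ record the intrinsic
flat structure. {\it General position\/} means that no four vertices
are coplanar. Here is the main theorem of [{\bf DS\/}].

\begin{theorem}[Near Universality]
  The space $\cal X$ has a path connected subset $\cal U$ such that
  $\Phi({\cal U})={\cal I}$ and every member of $\cal U$ is in general
  position.
\end{theorem}

The points of $\partial\cal F$ give rectangular or rhombic lattices,
and these have mirror symmetry. Hence:

\begin{corollary}
  Every flat torus without a reflection symmetry is isometric to a
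  paper torus with $8$ vertices.
\end{corollary}

\noindent
{\bf Remarks:\/}
\newline
(1) We use no result from the papers above. In particular we obtain an
existence proof for $8$-vertex paper tori which can be checked by
hand.
\newline
(2) To define $\Phi$ one must orient the tori, and we fix an
orientation in \S\ref{modulus}. The other choice replaces the class of
$z$ by the class of $1/\overline z$. This map preserves $\cal I$, so
the theorem is the same either way.
\newline

The second theorem of [{\bf DS\/}] comes out of the same construction.

\begin{theorem}[Collapsibility]
  Let $Q$ be a rectangle, an equilateral triangle, or a trapezoid in
  which both diagonals are as long as the long side. Then $Q$ is the
  Hausdorff limit of a path of pup tents in $\cal U$, suitably scaled
  and positioned.
\end{theorem}

\subsection{Paper Organization}

In \S 2 we study tori whose vertices lie on three parallel lines. Their
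cone angles can be read off from a picture. One trigonometric identity
then yields a flat example of each modulus $z\in\cal I$. These examples
are not embedded, because some of their triangles lie on top of
others.

In \S 3 we twist one row of vertices by an amount $t$ and bend the
other two by an amount $s$. Twisting raises the cone angle at $P_2$
and bending lowers it. So a flat torus with $t>0$ must have
$0<s=O(t^2)$. The Embedding Lemma says that these inequalities already
force the torus to be embedded. Thus we never need a formula for the
deformation.

\subsection{Acknowledgements}

The flat examples in \S 2 are the golden pup tents of [{\bf DS\/}] in
other coordinates; according to [{\bf S\/}], Doyle discovered them.
The plan of perturbing them and restoring flatness with the Implicit
Function Theorem is also from [{\bf DS\/}], and so are the two scales
$t$ and $t^2$. The idea of holding the modulus exactly fixed during
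the correction is from [{\bf L\/}] and [{\bf DLST\/}]. Viewing a cone
angle as the length of a spherical polygon is classical, and
[{\bf S\/}] uses it to rule out $7$ vertices. That paper also proves
embeddedness with separating planes, found there by a computer search.
What is new here is the calculation in \S 2, the argument at $P_2$ in
Lemma \ref{balance}, and the Embedding Lemma.

\section{The Golden Prisms}

\subsection{The Triangulation}

Give the point $(j,k)\in\Z^2$ the label $j+2k$ mod $8$, and cut each
unit square along its diagonal of slope $1$. Dividing by the
translations which preserve the labels, we get the triangulated torus
underlying a pup tent. Here are its triangles. The map $j\to 7-j$
swaps the two entries in each column.
$$
\begin{matrix}
124&235&127&023&027&013&016&134\\
356&245&056&457&057&467&167&346
\end{matrix}
$$

A {\it tent\/} is a choice of points $P_0,\dots,P_7\in\R^3$, with
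$P_{7-j}=\rho(P_j)$, for which none of these triangles is degenerate.
The triangles may overlap in space. Intrinsic notions always refer to
the abstract torus glued together from them. Let $\theta_j$ be the
cone angle at $P_j$. We have $\theta_{7-j}=\theta_j$, and the angles
of the $16$ triangles total $16\pi$. Therefore a tent is flat as soon
as
\begin{equation}
  \label{flat}
  \theta_2=\theta_3=\theta_0=2\pi.
\end{equation}

\subsection{Prism Tents}

Choose numbers $a,A,B,C$ with $0<a<1$ and $A>0$ and $C>B>0$. Put
$$
h=\sqrt{1-a^2}, \hskip 30 pt r=\frac{C-B}{2}, \hskip 30 pt
\ell=\frac{A+C}{2}.
$$
The {\it prism tent\/} with these parameters is given by
\begin{equation}
  \label{prism}
  P_0=(r,0,h), \quad P_1=(r-C,a,0), \quad P_3=(r+A,a,0), \quad
  P_2=\frac{P_1+P_3}{2}.
\end{equation}
Its vertices fall into three {\it rows\/}, namely $123$, $456$, and
$70$. Each row is parallel to $e=(1,0,0)$, and we have listed it in
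order of increasing $u$. Consecutive vertices in the first two rows
are $\ell$ apart. The rows lie on the edges of an infinite prism,
whose cross section is a triangle with sides $1,1,2a$.

We call the parallelogram $1364$ the {\it floor\/} and the trapezoids
$1307$ and $6470$ the {\it walls\/}. The triangles are arranged as
follows.
\begin{itemize}
\item The floor is tiled twice: by the {\it lower floor\/}
  $124,245,235,356$, and by the {\it upper floor\/} $134,346$. These
  are glued along the edges $14$ and $36$.
\item One wall is tiled by $127,027,023$ and the other by
  $056,057,457$. The walls and the lower floor form a tube which wraps
  once around the prism.
\item The triangles $013$ and $467$ lie against the walls, while $016$
  and $167$ cross the interior of the prism.
\end{itemize}

\begin{center}
\begin{tikzpicture}[scale=1.9]
  \coordinate (p1) at (-.77,.36);  \coordinate (p2) at (-.09,.36);
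  \coordinate (p3) at (.59,.36);   \coordinate (p4) at (-.59,-.36);
  \coordinate (p5) at (.09,-.36);  \coordinate (p6) at (.77,-.36);
  \coordinate (p0) at (.34,1.36);  \coordinate (p7) at (-.34,1.36);
  \coordinate (q0) at (.34,-1.36); \coordinate (q7) at (-.34,-1.36);
  \fill[gray!20] (p1)--(p3)--(p6)--(p4)--cycle;
  \draw (p1)--(p3)--(p0)--(p7)--cycle;
  \draw (p4)--(p6)--(q0)--(q7)--cycle;
  \draw (p7)--(p2)--(p0);
  \draw (q7)--(p5)--(q0);
  \draw (p1)--(p4)--(p2)--(p5)--(p3)--(p6);
  \node[left] at (p1) {$1$};  \node[right] at (p3) {$3$};
  \node[left] at (p4) {$4$};  \node[right] at (p6) {$6$};
  \node[left] at (p7) {$7$};  \node[right] at (p0) {$0$};
  \node[left] at (q7) {$7$};  \node[right] at (q0) {$0$};
  \node at (-.24,.48) {$2$};  \node at (.24,-.48) {$5$};
  \begin{scope}[shift={(2.9,-.9)},scale=2]
    \draw (.36,0)--(0,.933)--(-.36,0)--cycle;
    \node[right] at (.36,0) {$123$};
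    \node[left] at (-.36,0) {$456$};
    \node[above] at (0,.933) {$70$};
    \node[below] at (0,0) {floor};
    \node[right] at (.19,.47) {wall};
    \node[left] at (-.19,.47) {wall};
  \end{scope}
\end{tikzpicture}

{\bf Figure 2.1:\/} The tube unrolled, and the prism seen end on.
\end{center}

Write $\angle ijk$ for the angle $P_iP_jP_k$, and define
$$
\alpha=\angle 031, \quad \beta=\angle 064, \quad \gamma=\angle 013,
\quad \varphi=\angle 314, \quad \delta=\angle 106.
$$
Equation \ref{prism} gives
$$
\begin{aligned}
P_3-P_0&=(A,a,-h), & \qquad P_6-P_0&=(B,-a,-h),\\
P_1-P_0&=(-C,a,-h), & P_4-P_1&=(B-A,-2a,0).
\end{aligned}
$$
Since $a^2+h^2=1$, we get
\begin{equation}
  \label{cot}
  \cot\alpha=A, \qquad \cot\beta=B, \qquad \cot\gamma=C, \qquad
  \cot\varphi=\frac{B-A}{2a}.
\end{equation}
Finally, put
$$
\kappa=2\alpha+\beta+\gamma-\pi, \hskip 30 pt
E=1-a^2(1+A^2)-AB-BC-CA.
$$

\begin{lemma}
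  \label{angles}
  Every prism tent satisfies
  \begin{equation}
    \theta_2=2\pi, \qquad \theta_3=2\pi+2(\alpha-\varphi), \qquad
    \theta_0=2\pi+\delta-\kappa,
  \end{equation}
  \begin{equation}
    \label{trig}
    \cos\delta-\cos\kappa=2E\sin^2\alpha\,\sin\beta\,\sin\gamma.
  \end{equation}
\end{lemma}

\startproof
At $P_2$, the lower floor and a wall each contribute $\pi$. At $P_3$,
the triangles $013$ and $023$ each contribute $\alpha$, and the two
floors each contribute $\pi-\varphi$. At $P_0$, the walls contribute
$\pi-\alpha$ and $\pi-\beta$, the triangle $013$ contributes
$\pi-\alpha-\gamma$, and the triangle $016$ contributes $\delta$. This
gives the three cone angles.

Taking the dot product of $P_1-P_0$ and $P_6-P_0$, we find
$$
\cos\delta=(1-2a^2-BC)\sin\beta\,\sin\gamma.
$$
We have $\exp(i\alpha)=(A+i)\sin\alpha$, and likewise for $\beta$ and
$\gamma$. Taking the real part of $-(A+i)^2(B+i)(C+i)$, we find
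$$
\cos\kappa=\big((1-A^2)(BC-1)+2A(B+C)\big)
\sin^2\alpha\,\sin\beta\,\sin\gamma.
$$
Multiply the first formula by $1=(1+A^2)\sin^2\alpha$ and subtract the
second. The result is Equation \ref{trig}.
\endproof

\subsection{The Golden Tents}

For $z=x+iy\in\cal I$, the {\it golden tent\/} $G(z)$ is the prism
tent with parameters
\begin{equation}
  \label{golden}
  a=\frac{|z|^2-2x}{|z|^2+2x}, \qquad A=\frac xy, \qquad
  B=\frac{(1+2a)x}{y}, \qquad C=\frac{1+a-x}{y}.
\end{equation}
These are allowable parameters: the definition of $\cal I$ gives
$0<a<1$ and $A,B>0$ and $C-B=(1+a)(1-2x)/y>0$. Figure 2.1 is drawn for
$z=1/4+i$, where $(a,A,B,C)=(0.36,\,0.25,\,0.43,\,1.11)$.

In the next lemma we regard the cone angles of a prism tent as
functions of the four independent variables $a,A,B,C$.

\begin{lemma}
  \label{goldflat}
  $G(z)$ is flat. Moreover, at $G(z)$ we have
  $$
  \frac{\partial\theta_3}{\partial B}\neq 0, \hskip 30 pt
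  \frac{\partial\theta_3}{\partial C}=0, \hskip 30 pt
  \frac{\partial\theta_0}{\partial C}\neq 0.
  $$
\end{lemma}

\startproof
Since $B=(1+2a)A$, Equation \ref{cot} gives $\varphi=\alpha$. So
$\theta_3=2\pi$. The claims about the derivatives of $\theta_3$ are
immediate from Equation \ref{cot} and Lemma \ref{angles}.

Substituting $B=(1+2a)A$ and then the rest of Equation \ref{golden},
we get
$$
\frac{E}{1+a}=(1-a)(1+A^2)-2A(A+C)=\frac{(1-a)|z|^2-2x(1+a)}{y^2}=0.
$$
Hence $\cos\delta=\cos\kappa$. The equation $E=0$ also forces
$A^2<AB<1$ and $BC<1$. In other words, $2\alpha>\pi/2$ and
$\beta+\gamma>\pi/2$. As $\alpha,\beta,\gamma$ are acute, we conclude
that $0<\kappa<\pi$. Thus $\delta=\kappa$ and $\theta_0=2\pi$, and
Equation \ref{flat} holds.

Now differentiate Equation \ref{trig} with respect to $C$, and use
$\delta=\kappa$ and $E=0$:
$$
\sin\delta\ \frac{\partial\theta_0}{\partial C}
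=2(A+B)\sin^2\alpha\,\sin\beta\,\sin\gamma.
$$
The right side is positive.
\endproof

\subsection{The Modulus}
\label{modulus}

Identify the plane of the floor with $\C$ by means of $u+iv$, and
orient the abstract torus so that the lower floor is positively
oriented. Consider two loops. The first crosses the lower floor from
edge $14$ to edge $36$ and returns along the upper floor. The second
crosses the lower floor from row $456$ to row $123$ and returns over
the walls. These loops cross just once, so they form a basis for the
homology of the abstract torus.

For any flat tent, the two loops correspond to generators
$\lambda_1,\lambda_2$ of its lattice. We call $\mu=\lambda_2/\lambda_1$
the {\it modulus\/}. One finds $\lambda_1$ and $\lambda_2$ by laying
out two fixed chains of triangles in the plane, so $\mu$ depends
smoothly on the vertices.

\begin{lemma}
  \label{goldmod}
  The modulus of $G(z)$ is $z$.
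\end{lemma}

\startproof
Keep the lower floor in place and unfold. The edges $14$ and $36$ have
direction $\exp(-i\alpha)$, because $\varphi=\alpha$, and their lines
are $(A+C)\sin\alpha$ apart. Unfolding along the first loop composes
the reflections in these two lines. Unrolling the tube preserves the
$u$-coordinate and translates by the perimeter of the cross section.
So
$$
\lambda_1=2i(A+C)\sin\alpha\,\exp(-i\alpha), \hskip 30 pt
\lambda_2=2i(1+a).
$$
By Equation \ref{golden} we have $A+C=(1+a)/y$ and $\alpha=\arg z$.
Therefore $\mu=y\exp(i\alpha)/\sin\alpha=z$.
\endproof

\section{To Bow and to Bend}

\subsection{Two Motions}

Start with a prism tent. The unit vectors $(0,-1,0)$ and $(0,-a,h)$
are perpendicular to row $123$, and point from it along the floor and
along the wall. Let $n=(0,-1-a,h)$ be their sum. For small $s$ and
$t$, make the replacements
\begin{equation}
  \label{move}
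  P_0\to P_0-(0,t,0), \hskip 25 pt P_1\to P_1+5sn, \hskip 25 pt
  P_3\to P_3+sn.
\end{equation}
Leave $P_2$ alone, and keep $P_{7-j}=\rho(P_j)$. We call $t$ the
{\it twist\/} and $s$ the {\it bend\/}. We now have a family of tents
with parameters $(a,A,B,C,s,t)$. Neighborhoods are taken in this
parameter space.

\begin{lemma}
  \label{balance}
  Each prism tent has a neighborhood in which
  $\partial\theta_2/\partial s<0$ and in which, for some constant $K$,
  every flat tent with $t>0$ satisfies $0<s\leq Kt^2$.
\end{lemma}

\startproof
Let $\xi_j$ be the unit vector pointing from $P_2$ to $P_j$. Then
$\theta_2$ is the length of the closed spherical polygon with vertices
$\xi_3,\xi_0,\xi_7,\xi_1,\xi_4,\xi_5$.

Suppose first that $s=0$. Then $\xi_3=e$ and $\xi_1=-e$ are antipodal,
so both halves of the polygon have length at least $\pi$. If the half
$\xi_3,\xi_0,\xi_7,\xi_1$ has length exactly $\pi$, it is a great
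semicircle, and $P_0,P_7,P_1,P_3$ are coplanar. Looking along $e$, we
see that $(-t,h)$, $(t,h)$, $(a,0)$ are then collinear, so $t=0$. Thus
the smooth function $\theta_2-2\pi$ is positive when $t\neq 0$. It
vanishes when $t=0$, by Lemma \ref{angles}, and so does its
$t$-derivative, since this is a minimum. By Taylor's Theorem there is
some $K_1$ such that, near the given prism tent,
\begin{equation}
  \label{excess}
  0<\theta_2-2\pi\leq K_1t^2 \hskip 20 pt
  \text{when $s=0$ and $t\neq 0$.}
\end{equation}

Next we differentiate in $s$ at $s=t=0$. When a vertex of a spherical
polygon moves with velocity $V$, the length changes at the rate
$-V\cdot(T_1+T_2)$, where $T_1,T_2$ are the unit tangents pointing
from that vertex along its two sides. Our polygon consists of two
great semicircles, one in the floor and one in the wall. So $T_1+T_2$
equals $n$ at $\xi_1$ and $\xi_3$, and vanishes at the other four
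vertices. The velocities of $\xi_1$ and $\xi_3$ are $5n/\ell$ and
$n/\ell$. Hence
$$
\frac{\partial\theta_2}{\partial s}=-\frac{6\,|n|^2}{\ell}<0.
$$

Choose a small box about the given prism tent in which Equation
\ref{excess} holds and $\partial\theta_2/\partial s\leq -c$ for some
$c>0$. By the Mean Value Theorem, a tent in this box with $t>0$ and
$\theta_2=2\pi$ has $0<s\leq K_1t^2/c$.
\endproof

\subsection{Proofs modulo the Embedding Lemma}

The remaining ingredient has nothing to do with flatness.

\begin{lemma}[Embedding]
  Each prism tent has a neighborhood, and a constant $\eta>0$, with
  the following property. Every tent in the neighborhood with
  $0<s<\eta t$ is embedded and in general position, and its triangles
  in the convex hull boundary are exactly those in Equation
  \ref{hull}.
\end{lemma}

\noindent
{\bf Near Universality:\/}
Let $a$ and $A$ be the functions of $z$ given in Equation
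\ref{golden}, but let $B,C,s,t$ vary freely. Let $\cal Z$ be the set
of parameters $(z,B,C,s,t)$ which give flat tents. By Lemmas
\ref{angles}, \ref{goldflat}, and \ref{balance}, at any golden tent
$G(z_0)$ we have
$$
\frac{\partial(\theta_2,\theta_3,\theta_0)}{\partial(s,B,C)}=
\begin{bmatrix}
\bullet&0&0\\
\ast&\bullet&0\\
\ast&\ast&\bullet
\end{bmatrix},
$$
where each $\bullet$ is nonzero. By the Implicit Function Theorem,
$\cal Z$ is a smooth $3$-manifold near $G(z_0)$, with coordinates
$(z,t)$. The point with coordinates $(z,0)$ must be the flat tent
$G(z)$. Lemma \ref{goldmod} says that $\mu=z$ when $t=0$. So, by the
Inverse Function Theorem, $(\mu,t)$ is also a coordinate system on
$\cal Z$ near $G(z_0)$.

Invert this second coordinate system. We get an open disk
$\Delta\subset\cal I$ about $z_0$, some $\epsilon>0$, and a
homeomorphism $T$ from the box $\Delta\times(-\epsilon,\epsilon)$ onto
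an open subset of $\cal Z$. The tent $T(z,t)$ is flat, with modulus
exactly $z$ and twist $t$, and $T(z,0)=G(z)$. Take the box small. For
$t>0$, Lemma \ref{balance} then gives $0<s\leq Kt^2<\eta t$. By the
Embedding Lemma, $T(z,t)$ is a pup tent in general position.

Choose such a box for each $z_0\in\cal I$. Any two of the resulting
maps $T,T'$ agree where both are defined. To see this, fix $z$ and
consider those $t$ in the common interval for which $T(z,t)=T'(z,t)$.
This set is closed and contains $0$. It is open because $(\mu,t)$ is
injective on the image of $T$, an open subset of $\cal Z$.

So $T$ is a single continuous map on the union of the boxes. Let $W$
be the union of the half boxes $\Delta\times(0,\epsilon)$. The disks
cover the connected set $\cal I$, and two half boxes overlap whenever
their disks do. Hence $W$ is path connected. Let
${\cal U}\subset\cal X$ consist of the similarity classes of the tents
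in $T(W)$. This set is path connected, its members are in general
position, and $\Phi({\cal U})=\cal I$ because $T(z,t)$ has modulus
$z$.
\endproof

\noindent
{\bf Collapsibility:\/}
Scale $G(z)$, and every $T(z,t)$, by the factor $2y/(1+a)$, with $a$
as in Equation \ref{golden}. The vertices of $G(z)$ become
$$
P_0=\Big(1-2x,\ 0,\ \frac{y\sqrt{8x}}{|z|}\Big), \hskip 25 pt
P_2=\Big(1-\frac{2x}{|z|^2}\Big)(-x,y,0),
$$
together with $P_1=P_2-e$ and $P_3=P_2+e$. (Multiplying $u+iv$ by $z$
and $w$ by $|z|$ turns these into the formulas of [{\bf DS\/}].) The
formulas extend continuously to $\cal F$.

When $x=0$, the floor is the rectangle $[-1,1]\times[-y,y]$, and it
contains all the triangles. When $|z|^2=2x$, both walls become the
trapezoid with vertices $\pm e$ and $(\pm(1-2x),0,2y)$, and this
contains all the triangles. Its diagonals have length $2$, like its
long side, because $(2-2x)^2+4y^2=4$. The ratio $1-2x$ of the parallel
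sides takes every value in $[0,1)$, and the value $0$ gives an
equilateral triangle. A trapezoid as in the theorem is isosceles, and
is determined up to similarity by this ratio. So $Q$ is similar to the
union of the triangles of $G(\zeta)$ for some $\zeta\in\partial\cal F$.

Take a path $z(\tau)$ in $\cal I$, for $0<\tau\leq 1$, which tends to
$\zeta$ as $\tau\to 0$. We want $t>0$ such that $(z(\tau),t)\in W$ and
each vertex of $T(z(\tau),t)$ is within $\tau$ of the corresponding
vertex of $G(z(\tau))$. On a compact set of values of $\tau$, all
sufficiently small $t$ will do. So we can choose $t=t(\tau)$
continuously, and $T(z(\tau),t(\tau))$ is the required path.
\endproof

\subsection{Proof of the Embedding Lemma}

Throughout this section the tent is close to a fixed prism tent, $s$
and $t$ are positive, and $s/t$ is small.

\medskip
\noindent
{\bf Slopes:\/}
Let $u_j$ be the first coordinate of $P_j$. For $i$ and $j$ in the
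same row, put $D_{ij}=(P_j-P_i)/(u_j-u_i)$. Equation \ref{move} gives
$$
\begin{aligned}
D_{12}&=e-\tfrac{5s}{\ell}\,n, & \quad
D_{13}&=e-\tfrac{2s}{\ell}\,n, & \quad
D_{23}&=e+\tfrac{s}{\ell}\,n,\\
D_{45}&=e-\tfrac{s}{\ell}\,\rho(n), &
D_{46}&=e+\tfrac{2s}{\ell}\,\rho(n), &
D_{56}&=e+\tfrac{5s}{\ell}\,\rho(n),\\
D_{70}&=e+\tfrac{t}{r}\,(0,-1,0).
\end{aligned}
$$
Given a plane with unit normal $\nu$, we call
$\sigma_{ij}=\nu\cdot D_{ij}$ the {\it slope\/} of $ij$. It is
positive exactly when the signed distance from the plane increases as
we go along the segment $ij$ in the direction of increasing $u$.

The inward normal of the floor is $(0,0,1)$. Its dot products with $n$
and $\rho(n)$ both equal $h$. So, for every $\nu$ close to this
normal,
\begin{equation}
  \label{floor}
  \sigma_{12}<\sigma_{13}<\sigma_{45}<\sigma_{23}<\sigma_{46}<\sigma_{56}.
\end{equation}
The inward normal of the wall $1307$ is $(0,-h,-a)$. Its dot products
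with $n$ and $(0,-1,0)$ both equal $h$. Since $s/t$ is small, for
every $\nu$ close to this normal,
\begin{equation}
  \label{wall}
  \sigma_{12}<\sigma_{13}<\sigma_{23}<\sigma_{70}.
\end{equation}

Three vertices taken from exactly two rows span a plane close to the
plane of the floor or of a wall. We give it the normal which is close
to the inward one. The remaining row then lies on its positive side.

\medskip
\noindent
{\bf General Position:\/}
Consider four vertices which meet all three rows. Two of them share a
row. In the prism tent, a plane through these two is parallel to $e$,
and such a plane cannot meet all three edges of the prism. So the four
vertices are not coplanar, and this persists for nearby tents.

Now consider four vertices from just two rows. By symmetry we may
assume that one of these rows is $123$. If the vertices lay in a
plane, then two of the slopes in Equation \ref{floor}, or two of those
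in Equation \ref{wall}, would be $0$. This is impossible.

\medskip
\noindent
{\bf Nine Planes:\/}
In each line of the following table, the last column lists all the
vertices on the negative side of the plane.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
\text{plane}&\text{slopes}&\text{negative side}\\ \hline
124 & 0=\sigma_{12}<\sigma_{23},\sigma_{45},\sigma_{46} & \text{none}\\
235 & \sigma_{12},\sigma_{45}<0=\sigma_{23}<\sigma_{56} & \text{none}\\
134 & \sigma_{12}<0=\sigma_{13}<\sigma_{45},\sigma_{46} & 2\\ \hline
127 & 0=\sigma_{12}<\sigma_{23},\sigma_{70} & \text{none}\\
013 & \sigma_{12}<0=\sigma_{13}<\sigma_{70} & 2,7\\
023 & \sigma_{12}<0=\sigma_{23}<\sigma_{70} & 7\\
027 & \sigma_{12},\sigma_{23}<0=\sigma_{70} & 3\\
017 & \sigma_{12},\sigma_{13}<0=\sigma_{70} & 2,3\\ \hline
016 & & 2,3
\end{array}
$$
The first three lines come from Equation \ref{floor} and the next five
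from Equation \ref{wall}. Take the plane $013$, for example. Vertex
$1$ lies on it and $\sigma_{12}<0$, so vertex $2$ is negative. Vertex
$0$ lies on it and $\sigma_{70}>0$, so vertex $7$ is negative. The
remaining row $456$ is positive.

For the last line, look at the prism tent. The plane $016$ cuts the
three edges of the prism transversely, at $0$, $1$, and $6$. The
vertices $2,3$ come after the cut in their row, and $4,5,7$ come
before the cuts in theirs. We call the side containing $2,3$ negative.
This arrangement persists for nearby tents.

\medskip
\noindent
{\bf The Convex Hull:\/}
A triangle lies in the boundary of the convex hull exactly when the
other five vertices are all on one side of its plane. Up to symmetry,
the plane of every triangle appears in the table. So the triangles in
the boundary are $124,235,127$ and their images $356,245,056$.

\medskip
\noindent
{\bf Embeddedness:\/}
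Say that a plane spanned by three vertices {\it separates\/} two
triangles if they lie in opposite closed half spaces. (A triangle in
the plane lies in both half spaces.) Such triangles can only meet in
the plane. By general position, each of them meets the plane in a
face, possibly empty, of the triangle formed by the three spanning
vertices. Hence separated triangles intersect precisely in the convex
hull of their common vertices. It suffices to separate every pair of
triangles.

Each of the six triangles in the hull boundary is separated from all
others by its own plane. We sort the remaining ten into five sets:
$$
\begin{aligned}
S_1&=\{023,027\}, & \qquad S_2&=\{013,016\}, & \qquad S_3&=\{134,346\},\\
S_1'&=\{457,057\}, & S_2'&=\{467,167\}.
\end{aligned}
$$
The map $\rho$ swaps $S_j$ with $S_j'$ for $j=1,2$, and preserves
$S_3$. Two triangles in the same set share an edge, so the plane of
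either one separates them. For triangles in different sets, the table
shows the following.
\begin{itemize}
\item The plane $013$ separates $S_1$ from $S_2\cup S_3$.
\item The plane $017$ separates $S_1$ from $S_1'\cup S_2'$.
\item The plane $016$ separates $S_2$ from $S_2'$.
\item The plane $134$ separates the triangle $134$ from $S_2\cup S_2'$.
\end{itemize}
These four statements and their images under $\rho$ account for all
the pairs. This proves the Embedding Lemma, and with it both theorems.
\endproof

\subsection{Discussion}

The three conditions which cut out $\cal I$ say that the golden prism
tent does not degenerate. It has positive height because $x>0$, its
floor has positive width because $|z|^2>2x$, and its ridge $70$ has
positive length because $x<1/2$.

The weights $5,0,1$ which Equation \ref{move} gives to $P_1,P_2,P_3$
are not delicate. Any weights $p,0,q$ with $p>3q>0$ produce the same
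order of slopes and the same sign of $\partial\theta_2/\partial s$, so
they would serve equally well.

\section{References}

\setlength{\parskip}{0.8\baselineskip}

\noindent
[{\bf ALM\/}] P. Arnoux, S. Leli\`evre, A. M\'alaga,
{\it Diplotori: a family of polyhedral flat tori\/}, in preparation

\noindent
[{\bf Br\/}] U. Brehm, Oberwolfach report (1978)

\noindent
[{\bf BZ1\/}] Y. D. Burago and V. A. Zalgaller,
{\it Polyhedral realizations of developments\/} (in Russian),
Vestnik Leningrad Univ. 15, pp 66--80 (1960)

\noindent
[{\bf BZ2\/}] Y. D. Burago and V. A. Zalgaller,
{\it Isometric piecewise-linear embeddings of two-dimensional
manifolds with a polyhedral metric into $\R^3$\/},
Algebra i Analiz 7(3), pp 76--95 (1995)

\noindent
[{\bf DLST\/}] P. Doyle, F. Lander, R. E. Schwartz, S. Trettel,
{\it A Universal $8$-Vertex Origami Torus Triangulation\/},
arXiv 2611.21909 (2026)

\noindent
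[{\bf DS\/}] P. Doyle and R. E. Schwartz,
{\it Collapsibility and Near Universality for Vertex Minimal Paper
Tori\/}, arXiv 2510.12623 (2025)

\noindent
[{\bf L\/}] F. Lander,
{\it The two most symmetric flat tori as eight-vertex paper tori\/},
arXiv 2609.10703 (2026)

\noindent
[{\bf LT\/}] F. Lazarus and F. Tallerie,
{\it A Universal Triangulation for Flat Tori\/},
Discrete and Computational Geometry 71, pp 278--307 (2024)

\noindent
[{\bf S\/}] R. E. Schwartz, {\it Vertex-Minimal Paper Tori\/},
arXiv 2507.14998 (2025)

\noindent
[{\bf T\/}] T. Tsuboi, {\it On origami embeddings of flat tori\/},
arXiv 2007.03434 (2020)

\end{document}
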